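\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}

\begin{document}
\title[Del Pezzo fibrations]{Del Pezzo fibrations without smooth flat models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec.intro}

A basic step in the study of a Mori fiber space is to replace it by a birational model with good local properties. The prototype is Sarkisov's theorem \cite{sarkisov}: after a birational modification of the base, a conic bundle acquires a model that is flat, with smooth base and smooth total space. We show that this fails for del Pezzo fibrations, already over a surface. We then determine the dimensions in which it holds for all rationally connected fibrations.

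Let $k$ be an algebraically closed field of characteristic different from $2$. By a \emph{fibration} we mean a surjective morphism $\pi\colon X\to S$ of projective varieties over $k$ with geometrically integral generic fiber.

\begin{defi}
\label{defi.model}
A \emph{smooth model} of $\pi$ is a commutative diagram
\[
\xymatrix{
X' \ar[d]_{\pi'} \ar@{-->}[r] & X\ar[d]^{\pi}\\
S' \ar[r] & S
}
\]
in which $X'$ and $S'$ are smooth projective varieties, $\pi'$ is a morphism, $S'\to S$ is a birational morphism, and $X'\dashrightarrow X$ is a birational map. It is a \emph{smooth flat model} if $\pi'$ is flat.
\end{defi}

The definition places no restriction on the singular fibers, and it allows the generic fiber to change birationally.

In characteristic $0$, smooth flat models exist when $S$ is a curve, by resolution of singularities. Over a curve the difficult problem is to find good relatively minimal models, as Corti \cite{corti} and Koll\'ar \cite{kollar} did for del Pezzo fibrations. Over bases of higher dimension, smooth flat models were constructed for fibrations in Brauer-Severi surfaces by Artin \cite{artin} and Maeda \cite{maeda}, and for elliptic threefolds with a section by Miranda \cite{miranda}. Models with controlled singularities for del Pezzo fibrations of degrees $8$ and $6$ are studied in \cite{KT8} and \cite{KT6}. For an arbitrary fibration, Abramovich and Karu \cite{AK} obtain a flat model over a smooth base, with toroidal singularities in the total space. The question is whether singularities can be avoided when the fibers are del Pezzo surfaces or, more generally, rationally connected varieties.

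\begin{theo}
\label{thm.main}
Let $S$ be a smooth projective variety over $k$ of dimension at least $2$, with function field $K$. Let $s$, $t$ be a regular system of parameters at a point of $S$ of codimension $2$. Then
\begin{equation}
\label{eqn.V}
st\,w^2=s\,(ty^2+xz)^2-(x^2+sz^2)(x^2+2sz^2)
\end{equation}
defines a smooth del Pezzo surface $V\subset\PP(1,1,1,2)$ over $K$, of degree $2$ and Picard rank $1$.

Let $X\to S$ be a fibration whose generic fiber is stably birational to $V$ over $K$. Then in every smooth model $X'\to S'$ there is a prime divisor of $X'$ whose image has codimension $2$ in $S'$. In particular, $X\to S$ has no smooth flat model.
\end{theo}

\begin{rema}
When $S$ is an abelian variety, every rational map from a smooth variety to $S$ is a morphism. The theorem then applies to all smooth projective varieties $S'$ birational to $S$.
\end{rema}

The dimensions in Theorem \ref{thm.main} are the smallest possible, and we obtain a complete answer for rationally connected fibrations.

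\begin{theo}
\label{thm.dichotomy}
Suppose that $k$ has characteristic $0$, and let $n$ and $d$ be positive integers. The following are equivalent:
\begin{itemize}
\item[(i)] every fibration over a base of dimension $d$, with rationally connected general fiber of dimension $n$, has a smooth flat model;
\item[(ii)] $n=1$ or $d=1$.
\end{itemize}
\end{theo}

Near the point $s=t=0$, the surface $V$ extends to a smooth family over a root stack of $S$. What prevents the passage to a smooth flat family of varieties is purity for the Brauer group. We exhibit a quaternion algebra over $K(V)$ whose residue at a valuation depends on the values of $s$ modulo $4$ and of $t$ modulo $2$. On every blow-up of $S$ there is then a point such that the algebra ramifies over that point, but over none of the divisors through it.

The idea of following a singularity of a cyclic cover through all blow-ups of the base is due to Abhyankar \cite{abhsim}, who used it to show that generically finite maps of surfaces need not admit simultaneous resolutions. Our quaternion algebra is of the kind familiar from Ch\^atelet surfaces \cite{isk}, and we test its ramification by the valuative method of Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. We do not decide whether there are examples of Picard rank $1$ in other degrees, and we make no claim about flat models with arbitrary terminal singularities.

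\section{Preliminaries}
\label{sec.prelim}

All fields contain $k$. Discrete valuations are trivial on $k$ and have value group $\Z$. For such a valuation $\nu$ we write $\cO_\nu$ for the valuation ring, $\kappa(\nu)$ for the residue field, and $\bar a$ for the residue class of $a\in\cO_\nu$.

\subsection{Brauer groups}
\label{ss.brauer}
We refer to \cite[Chaps.~1 and 3]{CTS}. Let $F$ be a field. The class $(a,b)\in\Br(F)[2]$ of a quaternion algebra is bilinear in $a$, $b\in F^\times$, and it vanishes when $b$ has the form $p^2-aq^2$. A discrete valuation $\nu$ of $F$ determines a residue homomorphism
\[
\partial_\nu\colon \Br(F)[2]\to \kappa(\nu)^\times/\kappa(\nu)^{\times2}.
\]
It factors through the Brauer group of the completion $\widehat F$ and vanishes on classes coming from $\Br(\cO_\nu)$. Since $-1$ is a square in $k$, we have
\begin{equation}
\label{eqn.residue}
\partial_\nu(a,b)=\overline{a^{\nu(b)}\,b^{-\nu(a)}}.
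\end{equation}
In particular, $\partial_\nu(a,b)$ is trivial when $\nu(a)$ and $\nu(b)$ are both even. We say that a class is \emph{unramified} at $\nu$ if its residue is trivial. By Hensel's lemma, a unit of $\cO_\nu$ whose residue class lies in $k$ is a square in $\widehat F$.

We will use the purity theorem in the following form.

\begin{prop}[{\cite[\S 3.7]{CTS}}]
\label{prop.purity}
Let $\cO$ be the local ring of a smooth variety over $k$ at a point, with fraction field $F$. If $\beta\in\Br(F)[2]$ is unramified at every height $1$ prime of $\cO$, then $\beta$ comes from $\Br(\cO)$. Consequently, $\beta$ is unramified at every discrete valuation $\nu$ of $F$ with $\cO\subset\cO_\nu$.
\end{prop}

\subsection{Quadratic transforms}
\label{ss.quadratic}
From now on $S$, $K$, $s$, and $t$ are as in Theorem \ref{thm.main}. We let $\eta$ be the given point of codimension $2$, and we set $R=\cO_{S,\eta}$.

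The factorization theorem of Zariski and Abhyankar \cite[Thm.~3]{abhval} states that every two-dimensional regular local ring with fraction field $K$ that dominates $R$ is obtained from $R$ by finitely many quadratic transforms. Here a quadratic transform is the local ring at a closed point of the blow-up of the maximal ideal.

\begin{lemm}
\label{lem.point}
Let $S'\to S$ be a birational morphism from a smooth projective variety. Then there are a point $\eta'\in S'$ of codimension $2$ and an integer $j\ge0$ such that $s$ and $t/s^j$ form a regular system of parameters of $\cO_{S',\eta'}$.
\end{lemm}

\begin{proof}
The divisor $D=\{t=0\}$ in $\Spec(R)$ is the spectrum of a discrete valuation ring. Its proper transform in $S'\times_S\Spec(R)$ is proper and birational over $D$, hence isomorphic to $D$. Let $\eta'$ be the closed point of the proper transform, and set $R'=\cO_{S',\eta'}$. The points $\eta$ and $\eta'$ have the same residue field, so $\dim(R')=2$. By construction, $R'$ dominates $R$ and is contained in $R_{(t)}$.

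Write
\[
R=R_0\subset R_1\subset\dots\subset R_j=R'
\]
as a sequence of quadratic transforms. Since $R_i\subset R_{(t)}$, the closed point of $\Spec(R_i)$ lies on the proper transform of $D$. Suppose that $R_i$ has parameters $s$, $t/s^i$, with the proper transform of $D$ defined by $t/s^i$. On the blow-up of $R_i$, this curve meets the exceptional curve at a single point. At that point $s$, $t/s^{i+1}$ are parameters, and the second defines the proper transform. The lemma follows by induction.
\end{proof}

\section{An obstruction to flatness}
\label{sec.obstruction}

\begin{prop}
\label{prop.obstruction}
Let $X\to S$ be a fibration, and let $F=k(X)$. Suppose that $\beta\in\Br(F)[2]$ has the following properties:
\begin{itemize}
\item[(U)] If $\nu$ is a discrete valuation of $F$ such that $\nu(t)$ is even or $\nu(s)\not\equiv2\pmod 4$, then $\beta$ is unramified at $\nu$.
\item[(R)] Every discrete valuation $v$ of $K$ with $v(s)=2$ and $v(t)$ odd is the restriction of a discrete valuation of $F$ at which $\beta$ is ramified.
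\end{itemize}
Then in every smooth model $\pi'\colon X'\to S'$ there is a prime divisor of $X'$ whose image has codimension $2$ in $S'$.
\end{prop}

\begin{proof}
Choose $\eta'$ and $j$ as in Lemma \ref{lem.point}, and set $R'=\cO_{S',\eta'}$ and $t'=t/s^j$. We suppose that no point of $X'$ of codimension $1$ maps to $\eta'$, and we derive a contradiction.

Let $v$ be the monomial valuation of $R'$ with
\[
v(s)=2,\qquad v(t')=1.
\]
It is the order of vanishing along the second exceptional curve when we blow up, first, the closed point, and then the intersection of the exceptional curve with the proper transform of $\{s=0\}$. We have $v(t)=2j+1$. By (R), the valuation $v$ extends to a discrete valuation $\nu$ of $F$ at which $\beta$ is ramified. Let $\xi$ be the center of $\nu$ on the projective variety $X'$, and let $\cO=\cO_{X',\xi}$. Then $\pi'(\xi)$ is the center $\eta'$ of $v$, so
\[
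R'\subset\cO\subset\cO_\nu.
\]

Let $\mu$ be the valuation attached to a height $1$ prime of $\cO$. By our assumption, this prime does not contain both $s$ and $t'$. Since $t=s^jt'$, there is an integer $e\ge0$ such that
\[
(\mu(s),\mu(t))=(0,e)\qquad\text{or}\qquad(\mu(s),\mu(t))=(e,je).
\]
If $\mu(t)$ is odd, then $\mu(s)$ is zero or odd. So $\beta$ is unramified at $\mu$, by (U). By Proposition \ref{prop.purity}, it follows that $\beta$ is unramified at $\nu$. This contradicts the choice of $\nu$.
\end{proof}

\section{A del Pezzo surface of degree $2$}
\label{sec.surface}

We begin with the plane quartic over $k$ defined by
\[
f(x,y,z)=(y^2+xz)^2-(x^2+z^2)(x^2+2z^2).
\]

\begin{lemm}
\label{lem.quartic}
The curve $\Gamma=\{f=0\}$ is smooth. For every algebraically closed field $\Omega\supset k$, the function $1+(z/x)^2$ is not a square in $\Omega(\Gamma)$.
\end{lemm}

\begin{proof}
Each of the binary quartics
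\[
(x^2+z^2)(x^2+2z^2)\qquad\text{and}\qquad f(x,0,z)=-(x^4+2x^2z^2+2z^4)
\]
has four distinct linear factors. At a singular point of $\Gamma$ we have
\[
\partial f/\partial y=4y(y^2+xz)=0.
\]
If $y^2+xz=0$, then the first binary quartic vanishes at $(x,z)$ together with its partial derivatives. If $y=0$, the same holds for the second. In either case $x=z=0$, and then $y=0$. So $\Gamma$ is smooth.

For the second assertion we set $x=1$, $a=1+z^2$, and $b=1+2z^2$. With $r=y^2+z$, we have the tower of fields
\[
\Omega(z)\subset E=\Omega(z,r)\subset\Omega(\Gamma)=E(y),\qquad r^2=ab,\qquad y^2=r-z.
\]
If $a$ is a square in $\Omega(\Gamma)$, then $a$ or $a(r-z)$ is a square in $E$. The first is impossible, since neither $a$ nor $b$ is a square in $\Omega(z)$. The second is impossible, since
\[
N_{E/\Omega(z)}\big(a(r-z)\big)=-a^2(1+2z^2+2z^4)
\]
is not a square in $\Omega(z)$.
\end{proof}

Let $V_0\subset\PP(1,1,1,2)$ be the surface $w^2=f(x,y,z)$. By Lemma \ref{lem.quartic}, it is a smooth del Pezzo surface of degree $2$ over $k$.

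\begin{prop}
\label{prop.dp}
The surface $V$ defined by \eqref{eqn.V} is a twisted form of $V_0$ over $K$, and $\Pic(V)$ has rank $1$.
\end{prop}

\begin{proof}
Let $K'=K(a,b)$, where $a^4=s$ and $b^2=t$. This is a Galois extension of $K$ with group $\mu_4\times\mu_2$. The coordinates
\[
Y=ab\,y,\qquad Z=a^2z,\qquad W=a^2b\,w
\]
transform \eqref{eqn.V} into $W^2=f(x,Y,Z)$. So $V_{K'}\cong(V_0)_{K'}$.

The Galois automorphism $(a,b)\mapsto(-a,-b)$ fixes $x$, $Y$, and $Z$, and it changes the sign of $W$. It therefore acts on $\Pic(V_{K'})=\Pic(V_0)$ as the covering involution of $V_0\to\PP^2$. The invariants of this involution have rank $1$, and they contain $\Pic(V)$.
\end{proof}

\begin{rema}
The proof shows that $V$ is the generic fiber of the smooth family
\[
[(\Spec(\widetilde R)\times V_0)/(\mu_4\times\mu_2)]\to[\Spec(\widetilde R)/(\mu_4\times\mu_2)],
\]
where $\widetilde R=R[a,b]/(a^4-s,b^2-t)$. The base is the root stack of $\Spec(R)$, of order $4$ along $\{s=0\}$ and of order $2$ along $\{t=0\}$.
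\end{rema}

Let $L=K(V)$. We set $x=1$ and regard $y$, $z$, $w$ as nonzero elements of $L$. With
\[
\rho=sz^2,\qquad A=1+\rho,\qquad B=1+2\rho,\qquad C=ty^2+z,
\]
equation \eqref{eqn.V} becomes
\begin{equation}
\label{eqn.norm}
AB=s\,(C^2-tw^2).
\end{equation}
We define
\[
\beta=(t,A)\in\Br(L)[2].
\]
From \eqref{eqn.norm} we obtain the relation
\begin{equation}
\label{eqn.relation}
(t,A)+(t,B)=(t,s).
\end{equation}
In the next two sections we verify conditions (U) and (R) for $\beta$.

\section{Local analysis I}
\label{sec.local1}

\begin{prop}
\label{prop.U}
Let $F$ be an extension field of $L$ and $\nu$ a discrete valuation of $F$. If $\nu(t)$ is even or $\nu(s)\not\equiv2\pmod4$, then $\beta_F$ is unramified at $\nu$.
\end{prop}

\begin{proof}
We may suppose that $F$ is complete.

\medskip
\emph{Case 1: $\nu(\rho)>0$.} Then $A$ is a square, so $\beta_F=0$.

\medskip
\emph{Case 2: $\nu(\rho)<0$.} The units $A/\rho$ and $B/\rho$ have residue classes $1$ and $2$, so they are squares. Hence $A$, $B$, and $s$ all have the same class modulo squares. By \eqref{eqn.relation},
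\[
\beta_F=(t,s)=(t,AB)=0.
\]

\medskip
In the remaining cases $\nu(\rho)=0$, so $\nu(s)=-2\nu(z)$ is even.

\medskip
\emph{Case 3: $\nu(\rho)=0$ and $\nu(t)$ is even.} If $\nu(A)=0$, then both entries of $(t,A)$ have even valuation. If $\nu(A)>0$, then $\bar\rho=-1$ and $\bar B=-1$. So $B$ is a square, and \eqref{eqn.relation} gives $\beta_F=(t,s)$. Again both entries have even valuation. In either case the residue is trivial.

\medskip
\emph{Case 4: $\nu(\rho)=0$ and $\nu(t)$ is odd.} The hypothesis now gives $\nu(s)\equiv0\pmod4$, so $\nu(z)$ is even. Since $\nu(ty^2)$ is odd, we have
\begin{equation}
\label{eqn.C}
\nu(ty^2)\ne\nu(z)\qquad\text{and}\qquad\nu(C)=\min(\nu(ty^2),\nu(z)).
\end{equation}
Similarly, $\nu(sC^2)$ is even and $\nu(stw^2)$ is odd. By \eqref{eqn.norm}, the smaller of these two integers equals $\nu(AB)$, which is nonnegative. Therefore
\[
\nu(stw^2)>0\qquad\text{and}\qquad\nu(sC^2)\ge0.
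\]
The second inequality says that $\nu(C)\ge\nu(z)$. With \eqref{eqn.C}, this gives $\nu(ty^2)>\nu(z)$. So
\[
sC^2=\rho\,(1+ty^2/z)^2
\]
has residue class $\bar\rho$. Reducing \eqref{eqn.norm}, we find
\[
(1+\bar\rho)(1+2\bar\rho)=\bar\rho.
\]
This quadratic equation shows that $\bar\rho\in k$. As $\bar\rho\ne0$, it also shows that $1+\bar\rho\ne0$. So $A$ is a unit with residue class in $k$. Hence $A$ is a square, and $\beta_F=0$.
\end{proof}

\section{Local analysis II}
\label{sec.local2}

When $\nu(s)\equiv2\pmod 4$ and $\nu(t)$ is odd, the two terms of $C$ can have the same valuation. The surface $V$ then degenerates to a cone over the quartic $\Gamma$.

\begin{prop}
\label{prop.R}
Let $v$ be a discrete valuation of $K$ with $v(s)=2$ and $v(t)$ odd. Let $F=L(u_1,\dots,u_r)$ be a purely transcendental extension of $L$, with $r\ge0$. Then $v$ is the restriction of a discrete valuation $\nu$ of $F$ at which $\beta_F$ is ramified.
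\end{prop}

\begin{proof}
Let $\varpi$ be a uniformizer for $v$, and write
\[
s=\sigma\varpi^2,\qquad t=\tau\varpi^{2m-1},
\]
with $\sigma$, $\tau\in\cO_v^\times$ and $m\in\Z$. In the coordinates
\[
Y=\varpi^my,\qquad Z=\varpi z,\qquad W=\varpi^mw,
\]
equation \eqref{eqn.norm} reads $\sigma\tau\varpi W^2=\Phi(Y,Z)$, where
\[
\Phi(Y,Z)=\sigma(\tau Y^2+Z)^2-(1+\sigma Z^2)(1+2\sigma Z^2).
\]
Let $\Omega$ be an algebraic closure of $\kappa(v)$. Choose $c$, $c'\in\Omega$ with $c^2=\bar\sigma$ and $c'^2=c\bar\tau$. Then
\[
\bar\Phi(Y,Z)=f(1,c'Y,cZ).
\]
By Lemma \ref{lem.quartic}, the polynomial $\bar\Phi$ is absolutely irreducible. Moreover, $1+\bar\sigma Z^2$ is not a square in the function field $M$ of the curve $\{\bar\Phi=0\}$ over $\kappa(v)$.

Consider the ring
\[
T=\cO_v[Y,Z,W,u_1,\dots,u_r]/(\sigma\tau\varpi W^2-\Phi).
\]
The defining polynomial is irreducible over $K$ and is not divisible by $\varpi$. So $T$ is a domain, with fraction field $F$. The ring $T/\varpi T$ is also a domain, with fraction field $M(W,u_1,\dots,u_r)$. Therefore the localization of $T$ at the prime ideal $\varpi T$ is a discrete valuation ring with uniformizer $\varpi$. Its valuation $\nu$ restricts to $v$.

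The element $A=1+\sigma Z^2$ is a unit at $\nu$, and $\nu(t)$ is odd. By \eqref{eqn.residue}, the residue $\partial_\nu(\beta_F)$ is the class of $1+\bar\sigma Z^2$. This element is not a square in $M$, hence not in $M(W,u_1,\dots,u_r)=\kappa(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
The first assertion is Proposition \ref{prop.dp}.

Let $X\to S$ be a fibration whose generic fiber is stably birational to $V$, and let $X'\to S'$ be a smooth model. For some $q\ge0$, the function field $F$ of $X\times\PP^q$ is isomorphic over $K$ to a purely transcendental extension of $L$. By Propositions \ref{prop.U} and \ref{prop.R}, the class $\beta_F$ satisfies (U) and (R).

We apply Proposition \ref{prop.obstruction} to the smooth model $X'\times\PP^q\to S'$. It yields a prime divisor of $X'\times\PP^q$ whose image in $S'$ has codimension $2$. This divisor does not dominate $X'$, so it has the form $E\times\PP^q$ for a prime divisor $E\subset X'$. The image of $E$ has codimension $2$ in $S'$, which is impossible for a flat morphism.
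\end{proof}

\section{Application to rationally connected fibrations}
\label{sec.rc}

\begin{proof}[Proof of Theorem \ref{thm.dichotomy}]
Let $X\to S$ be a fibration as in (i). If $d=1$, we take $S'$ to be the normalization of $S$ and $X'$ to be a projective resolution of $X$. The induced morphism $X'\to S'$ is flat, since $X'$ is integral and dominates a smooth curve.

If $n=1$, the generic fiber is birational to a smooth conic. When the conic has a rational point, we take $S'\times\PP^1\to S'$, for a projective resolution $S'$ of $S$. Otherwise we apply Sarkisov's theorem \cite[Thm.~1.13]{sarkisov}. It provides a birational morphism $S'\to S$ and a standard conic bundle $X'\to S'$, birational to $X$ over $S$. In particular, $X'$ and $S'$ are smooth and projective, and $X'\to S'$ is flat. So (ii) implies (i).

Now suppose that $n\ge2$ and $d\ge2$. Let $S=\PP^d$, and let $s$ and $t$ be two of the coordinates on a standard affine chart. Choose a fibration $X\to S$ with generic fiber $V\times\PP^{n-2}$. Its general fiber is a smooth rational variety of dimension $n$. By Theorem \ref{thm.main}, it has no smooth flat model, so (i) fails.
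\end{proof}

\end{document}
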